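# A note on the entropy at and below the Kauzmann temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the entropy of structural cores with random misfits, coupled by an elastic kernel of any strength, including the $1/r^3$ Eshelby interaction. For cores with sharp wells, Kauzmann's extrapolation is an exact lower bound. It is approached exponentially fast above a Kauzmann temperature given by the determinant of the kernel. At low temperatures the entropy is bounded above and below by multiples of $T$, because a finite density of two-level systems survives the interaction. For cosine cores, the Boltzmann law for the soft modes is a lower bound at any coupling, and the excess entropy over the harmonic crystal stays above a positive constant.

---

Kauzmann [1] observed in 1948 that the entropy of an undercooled liquid, continued below the glass temperature $T_g$, would fall to that of the crystal at a temperature $T_K>0$. Stillinger [2] later argued that dilute, independent defects replace this crisis by an Arrhenius tail. A smooth turn of the entropy has since been found in a solvable lattice model with discrete levels [3], and in a two-dimensional liquid of up to 77 particles equilibrated down to zero temperature [4].

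Buchenau [5] identified the defects with soft modes, unstable cores held near a saddle point by their elastic surroundings. He postulated a concentration $\exp(-E_f/k_BT)$ and read $T_K$ as the zero of its linear extrapolation. He also attributed most of the excess heat capacity to structural strain, with up to $k_B/2$ per degree of freedom. This leaves two problems. The cores are treated as independent, although they couple strongly to shear. And his strain heat capacity tends to $k_B/2$ as the soft modes disappear, so it would still drive the entropy to $-\infty$.

For interacting cores, the earlier results known to me are approximate. Yan, Düring and Wyart [6] obtained the heat capacity of a frustrated elastic network from a random energy approximation. Independent two-level systems give a linear heat capacity [7], but a $1/r^3$ interaction is expected to open a dipole gap and reduce it by a logarithmic factor [8].

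The present paper treats Buchenau's cores together with their interaction, without an approximation in the coupling. It derives both the Kauzmann law and what replaces it at low temperatures. The results are theorems about a classical model with quenched misfits, not about a molecular liquid. I set $k_B=1$ and $\beta=1/T$.

Place $N$ cores on a cube of the lattice $\mathbb Z^d$, with the energy

$$U=\sum_iV(x_i)+\tfrac12(x-b)\cdot K(x-b).\tag{1}$$

The core potential $V$ has period one. The misfits $b_i$ are quenched, independent and uniform in $[0,1)$, the counterpart of the flat distribution of linear terms in the soft potential model. The crystal has $b=0$. Brackets denote the thermal average, and an overline the average over both $b$ and the thermal state.

The matrix $K_{ij}=K(i-j)$ is the restriction of a real symmetric operator on $\mathbb Z^d$ with

$$0<\kappa\le K\le\lambda,\qquad \sum_r|K(r+r')-K(r)|<\infty\quad(|r'|=1).\tag{2}$$

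The second condition holds for summable kernels, and for the Eshelby form $\Gamma(\hat r)/r^d$ with a smooth angular factor. The couplings may have either sign, and $\lambda/\kappa$ may be arbitrarily large.

Consider first sharp cores, whose states are identical parabolic wells labelled by integers $n_i$. Their vibrations have the entropy of the crystal. Integrating them out leaves

$$E(n)=\tfrac12(n-b)\cdot K(n-b),\qquad n\in\mathbb Z^N,\tag{3}$$

with a renormalized kernel, again called $K$ and assumed to obey eq. (2). For nearest neighbor coupling this is a random substrate model of the type studied in [9]. Its mean entropy per core, $s(T)$, is the excess entropy over the defect-free crystal. Define

$$T_K=\frac{(\det K)^{1/N}}{2\pi e},\qquad s_K=\frac12\ln\frac{T}{T_K},\qquad D_0(t)=-\sum_{l\ge1}\ln\left(1-e^{-2\pi lt/e}\right).\tag{4}$$

*The first result is that, at every temperature,*

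$$0\le s-s_K\le\sqrt{D_0(T/T_K)}.\tag{5}$$

*The lower bound holds for every $N$, the upper one in the limit $N\to\infty$.* The right side decays as $\exp(-\pi T/eT_K)$ and depends on the kernel only through $T_K$. So the entropy falls with the slope $1/2$ in $\ln T$ toward an apparent zero at $T_K$.

*The second result is that there are constants $c,T_1>0$, depending on the kernel but not on $N$, such that for all sufficiently large cubes*

$$cT\le s(T)\le 8T/\kappa\qquad(0<T\le T_1).\tag{6}$$

*In the same range, a fixed rearrangement of finitely many cores has a density of excitation energies near zero which is bounded below, uniformly in $T$ and $N$.* The tail is therefore neither an Arrhenius law nor $T/\ln(1/T)$. Corresponding results for cosine cores follow at the end.

Both derivations start from the distribution of the stress $\tau=K(n-b)$. A rearrangement $n\to n+z$ costs the energy $\varepsilon(z)=z\cdot\tau+\frac12z\cdot Kz$. The Gibbs probability of the state $n$ is therefore $1/\Xi_K(\tau)$, where

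$$\Xi_K(\tau)=\sum_{z\in\mathbb Z^N}e^{-\beta(z\cdot\tau+z\cdot Kz/2)}.$$

As $n$ and $b$ vary, $n-b$ covers $\mathbb R^N$ exactly once. The density of the stress is thus

$$\rho(\tau)=\frac1{\det K\ \Xi_K(\tau)},\qquad\text{and hence}\qquad\int\frac{d\tau}{\Xi_K(\tau)}=\det K.\tag{7}$$

The second identity holds for every positive definite matrix of any size. Also,

$$Ns=\overline{\ln\Xi_K}=\mathcal H(\rho)-\ln\det K,$$

where $\mathcal H$ is the differential entropy.

The function $\langle n\rangle-b$ is periodic in $b$, and $\partial\langle n\rangle/\partial b=\beta\,{\rm Cov}(n)K$. Averaging over $b$ gives $\overline{{\rm Cov}(n)}=TK^{-1}$, the statistical tilt identity of Schulz et al. [10]. Since $\nabla\ln\rho=\beta(\langle n\rangle-n)$, the Fisher information matrix of $\rho$ is $J=\beta K^{-1}$.

Stam's inequality [11], after a linear change of variables, states that a smooth, rapidly decaying density with Fisher matrix $J$ obeys

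$$\mathcal H\ge\tfrac12\ln\det(2\pi eJ^{-1}).\tag{8}$$

Inserting $J=\beta K^{-1}$ gives $s\ge s_K$, the lower bound in eq. (5).

For the upper bound, order the sites lexicographically and complete squares:

$$E=\tfrac12\sum_ip_i(n_i-u_i)^2,\qquad \prod_ip_i=\det K.$$

Here $u_i-b_i$ depends only on the $n_j-b_j$ with $j>i$. Draw $n_N,n_{N-1},\dots,n_1$ in turn, each with the weight $e^{-\beta p_i(n_i-u_i)^2/2}/Z_{p_i}(u_i)$, where $Z_p(u)=\sum_le^{-\beta p(l-u)^2/2}$. This is the randomized nearest plane method of lattice decoding [12].

Using this distribution in the Gibbs variational principle bounds $\ln Z$ from below by the mean of $\sum_i\ln Z_{p_i}(u_i)$. Each $u_i$ is uniform modulo one, because $b_i$ has not entered the earlier draws. Poisson summation and Jacobi's triple product give

$$Z_p(u)=\sqrt{2\pi T/p}\,\prod_{l\ge1}(1-g^{2l})\left|1+g^{2l-1}e^{2\pi iu}\right|^2,\qquad g=e^{-2\pi^2T/p}.$$

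The logarithm of the last factor averages to zero over $u$. On the other hand, $\overline Z=\prod_i\sqrt{2\pi T/p_i}$. Together with Jensen's inequality, this yields

$$0\le D(T)\equiv\frac{\ln\overline Z-\overline{\ln Z}}N\le\frac1N\sum_iD_0(2\pi eT/p_i).\tag{9}$$

The number $p_i\in[\kappa,\lambda]$ is the minimum of $z\cdot Kz$ over real $z$ with $z_i=1$, supported on $i$ and the preceding sites of the cube. By translation invariance it tends to one and the same limit as the distance of $i$ from the boundary grows. So $2\pi eT_K$ tends to this limit too, and the right side of eq. (9) tends to $D_0(T/T_K)$.

Differentiating the free energy gives $s-s_K=-d(TD)/dT$. Since $TD\to0$ at high temperature,

$$\int_T^\infty(s-s_K)\,dT'=TD(T).\tag{10}$$

Let $\sigma=s-s_K$ at the temperature $T$. The integrand is nonnegative. It is also at least $\sigma-\frac12\ln(T'/T)$, because $s$ increases with temperature. Integrating up to $T'=Te^{2\sigma}$ gives $D\ge(e^{2\sigma}-1-2\sigma)/2\ge\sigma^2$, which completes eq. (5).

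For $T\to0$, the product $TD$ tends to the ground state energy $E_0$ per core, and eq. (9) gives $E_0\le\sum_ip_i/24N$. Thus the area between the true entropy and that of an ideal glass transition is

$$\int_0^\infty\left[s-\max(s_K,0)\right]dT=E_0-\frac{T_K}2\le\left(\frac{\pi e}{12}-\frac12\right)T_K\approx0.21\,T_K,\tag{11}$$

where the inequality refers to $N\to\infty$. Uncoupled cores give equality, so at fixed $T_K$ the interaction can only reduce this area.

The ratio $2E_0/T_K$ is the space-filling loss of a lattice quantizer, which comes arbitrarily close to one for suitable lattices [13]. The bound $s\ge s_K$ and the equality in eq. (11) hold for any positive matrix. Block diagonal kernels built from such lattices therefore make the area arbitrarily small, so the lower bound is optimal among general matrices.

The lower bound in eq. (6) requires a rearrangement which is not destabilized by distant cores. The $1/r^3$ stress field of a single core is not summable, which is the origin of the dipole gap. The remedy is a neutral pair, an idea related to the flip-flop pairs of Burin and Kagan [14].

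On the infinite lattice, let $Q_v(z)=z\cdot K(z-v)$. I claim that there is a nonzero, finitely supported integer vector $v$ such that

$$h=Kv\ \text{ is summable},\qquad Q_v(z)>0\ \text{ for all finitely supported integer }z\ne0,v.\tag{12}$$

Let $\mu\ge\kappa$ be the infimum of $z\cdot Kz$ over nonzero, finitely supported integer vectors. Choose one of them, $w$, with $w\cdot Kw<2\mu$. For $z\ne0,w$,

$$2Q_w(z)=z\cdot Kz+(z-w)\cdot K(z-w)-w\cdot Kw>0.$$

If $Kw$ is summable, take $v=w$.

Otherwise, let $w_r$ be the translate of $w$ by $r$, and put $I(r)=w\cdot Kw_r$ and $q=\sum_iw_i$. By eq. (2), $(Kw)(r)$ differs from $qK(r)$, and $I(r)$ from $q^2K(r)$, by summable functions. Hence $I$ is not summable. Positivity of $K$, applied to the sum of the $w_r$ over a cube of side $L$, gives

$$\sum_rI(r)\prod_{a=1}^d\left(1-|r_a|/L\right)_+\ge0.$$

If $I$ were positive at only finitely many $r$, the limit $L\to\infty$ would make it summable. So there are arbitrarily large $r$ with $I(r)>0$. For these take $v=w-w_r$, whose stress field is summable by eq. (2).

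Suppose that for infinitely many of these $r$ some $z\ne0,v$ has $Q_v(z)\le0$. Then $\kappa|z|^2\le\lambda|v||z|$ in the Euclidean norm, so $z$ has boundedly many nonzero entries, of bounded size. Along a subsequence,

$$z=z_1+(z_2)_r+z_3,$$

with fixed $z_1,z_2$ and with the support of $z_3$ receding from both $0$ and $r$. Since $K(r)\to0$,

$$Q_v(z)=Q_w(z_1)+Q_{-w}(z_2)+z_3\cdot Kz_3+o(1).$$

This forces $z_1\in\{0,w\}$, $z_2\in\{0,-w\}$ and eventually $z_3=0$. The only candidates left are $z=w$ and $z=-w_r$. Both have $Q_v=I(r)>0$, a contradiction. This proves eq. (12).

The inequality survives a continuous relaxation of the distant cores. More precisely, there are $\eta\in(0,1/2)$ and a finite cube $\Lambda$ containing the support of $v$ such that

$$\sum_{j\notin\Lambda}|h_j|\le\frac{\eta\kappa}2,\qquad(1-2\eta)\,\zeta\cdot K\zeta\ge h\cdot y.\tag{13}$$

The second inequality is asserted for every real, square summable $\zeta$ whose restriction $y$ to $\Lambda$ is an integer vector other than $0$ and $v$.

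To see this, take $\eta_l=1/l$ for $l\ge3$, and cubes $\Lambda_l$ which increase to $\mathbb Z^d$ and satisfy the first inequality. Suppose that each $l$ has a vector $\zeta_l$ violating the second. These vectors are bounded in norm. Along a subsequence, $\zeta_l$ and its restriction $y_l$ converge weakly to the same $z$. This limit is integer and square summable, hence finitely supported. Passing to the limit gives

$$Q_v(z)+\kappa\limsup|\zeta_l-z|^2\le0.$$

So $z$ is $0$ or $v$, and $|\zeta_l-z|\to0$. The integer vector $y_l$ then equals $z$ for large $l$, a contradiction.

Next, the region $\Lambda$ is decoupled from the rest of the sample at a cost independent of $N$. Split $z=(y,\xi)$ into its parts inside and outside $\Lambda$. Define the relaxed stiffness $K^*$ by $y\cdot K^*y=\min_\xi z\cdot Kz$, the minimum taken over real $\xi$, so that $K^*\ge\kappa$. For any finite $\Lambda$ and $0<\eta<1$ there is a matrix $K'$ with

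$$z\cdot Kz\ge(1-\eta)\,y\cdot K^*y+\xi\cdot K'\xi,\qquad K'\ge\eta\kappa,\qquad\det K'\ge\left(\frac\eta\lambda\right)^{|\Lambda|}\det K.\tag{14}$$

Indeed, the form $B=z\cdot Kz-(1-\eta)\,y\cdot K^*y$ is at least $\eta\,z\cdot Kz$. Minimizing it over $\xi$ leaves $\eta K^*$, so its determinant is $\eta^{|\Lambda|}\det K$ by Schur's formula. Define $\xi\cdot K'\xi$ as its minimum over real $y$. Then $\det K'=\det B/\det B_{\Lambda\Lambda}$, and $B_{\Lambda\Lambda}\le\lambda$ gives eq. (14).

Now use $\eta$ and $\Lambda$ from eq. (13), and put $K''=K'-{\rm diag}\,|h_j|$ outside $\Lambda$. This matrix is positive, and

$$\det K''\ge\det K'\Big(1-\sum_{j\notin\Lambda}\frac{|h_j|}{\eta\kappa}\Big)\ge\tfrac12\det K'.$$

Integers obey $|\xi_j|\le\xi_j^2$, so $|h\cdot\xi|\le\sum_j|h_j|\xi_j^2$. It follows for all integer $z$ that

$$Q_v(z)\ge\xi\cdot K''\xi+\begin{cases}\eta\kappa|y|^2,&y\ne v,\\0,&y=v.\end{cases}\tag{15}$$

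For $y\ne0,v$, combine eq. (14) with eq. (13), applied to the real vector which attains $y\cdot K^*y$. For $y=0$ and $y=v$, use $Q_v=\xi\cdot K\xi\mp h\cdot\xi$ and eq. (14) with $y=0$.

Write the stress as $\tau=t-h/2$. Then $\varepsilon(z)=z\cdot t+Q_v(z)/2$, and the rearrangement $v$ costs $\Delta=\varepsilon(v)=v\cdot t$. By eq. (15), the sum $\Xi_K$ is bounded by a product:

$$\Xi_K(\tau)\le\Xi_{\rm in}(t_\Lambda)\,\Xi_{K''}(t_{\rm out}),\qquad\Xi_{\rm in}=e^{-\beta\Delta}+\sum_{y\ne v}e^{-\beta(y\cdot t+\eta\kappa|y|^2/2)}.$$

The outer stresses can now be integrated exactly with eq. (7), whatever the collective state of the outer cores. The marginal density of $t_\Lambda$ obeys

$$\rho(t_\Lambda)\ge\frac{\det K''}{\det K\ \Xi_{\rm in}}\ge\frac{(\eta/\lambda)^{|\Lambda|}}{2\,\Xi_{\rm in}}.\tag{16}$$

Set $T_1=\eta\kappa/8$. If $T\le T_1$, $\Delta\ge0$ and all $|t_j|\le2T_1$ in $\Lambda$, then

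$$\Xi_{\rm in}\le1+\Big(\sum_le^{-l^2}\Big)^{|\Lambda|}\le1+2^{|\Lambda|}.$$

Choose a site with $v_j\ne0$ and replace its variable $t_j$ by $\Delta$. Let the other $t_j$ in $\Lambda$ range over $|t_j|\le T_1/\|v\|_1$. For $0\le\Delta\le T_1$ this keeps all $|t_j|\le2T_1$. The probability density of the excitation energy therefore obeys

$$P(\Delta)\ge P_0\equiv\frac{(\eta/\lambda)^{|\Lambda|}}{2(1+2^{|\Lambda|})\|v\|_1}\left(\frac{2T_1}{\|v\|_1}\right)^{|\Lambda|-1}\qquad(0\le\Delta,\,T\le T_1).\tag{17}$$

This is the announced density of two-level systems. It holds for every translate of $\Lambda$ inside the sample.

A large sample contains at least $N/(2^d|\Lambda|)$ disjoint translates of $\Lambda$, with rearrangements $v_\alpha$. Condition on the class of $n$ modulo integer combinations of the $v_\alpha$, which leaves one integer coordinate for each $\alpha$. Conditioning lowers the entropy. By the chain rule, the remaining entropy is at least the sum of the entropies of each coordinate given all the others.

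The conditional probability of the actual value of coordinate $\alpha$ is $1/\sum_le^{-\beta\varepsilon(lv_\alpha)}$, which is at most $1/(1+e^{-\beta\Delta_\alpha})$. Keeping only $0\le\Delta_\alpha\le T$, one finds

$$s\ge\frac1N\sum_\alpha\overline{\ln(1+e^{-\beta\Delta_\alpha})}\ge\frac{P_0\ln(1+1/e)}{2^d|\Lambda|}\,T,\tag{18}$$

the lower bound in eq. (6).

For the upper bound, use $Ns\le\sum_i\overline{H_i}$, where $H_i$ is the entropy of $n_i$ at fixed $b$. Let $m$ and $\sigma_i^2$ be the thermal mean and variance of $n_i$. Let $l$ be the integer nearest to $m$, and put $\delta=|m-l|\le1/2$. Then $\sigma_i^2\ge\delta^2$, and

$$\delta\le\langle|n_i-l|\rangle\le\langle(n_i-l)^2\rangle=\sigma_i^2+\delta^2\le2\sigma_i^2.$$

Gibbs' inequality with reference weights proportional to $\delta^{|n_i-l|}$ gives

$$H_i\le\langle|n_i-l|\rangle\ln\frac1\delta+\ln\frac{1+\delta}{1-\delta}\le2\sigma_i^2\ln\frac9\delta,\tag{19}$$

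because the last logarithm in the middle expression is at most $2\delta\ln3$.

Now shift $b$ by $\phi$ times the $i$th column of $K^{-1}$. This leaves $\overline{H_i}$ unchanged and adds $-\phi n_i$ to the energy, up to a constant. Hence $dm/d\phi=\beta\sigma_i^2$, while $m-\phi(K^{-1})_{ii}$ stays bounded by periodicity. Average eq. (19) over a long interval of $\phi$ and substitute $m$ for $\phi$. The mean of $2\ln(9/\delta)$ over one period of $m$ is $2(1+\ln18)<8$. Thus $\overline{H_i}\le8T(K^{-1})_{ii}\le8T/\kappa$, and eq. (6) is proved.

Sharp wells have no soft vibrations. To include these, return to eq. (1) with Buchenau's cosine core,

$$V=\tfrac12E_c(1-\cos2\pi x),\qquad V''=k\cos2\pi x,\qquad k=2\pi^2E_c.$$

Only the first condition in eq. (2) is needed here. With the other cores held fixed, core $i$ moves in the potential $V(x)+K(0)(x-u)^2/2$, where $u$ is the rest point of the surroundings. Let $f(u)$ be the free energy in this potential. At $u=1/2$ the core is held on its saddle point. It is then a quartic soft mode for $K(0)=k$, and a symmetric double well for $K(0)<k$.

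*At any coupling and temperature, the probability density of $u$ modulo one obeys*

$$p(u)\ge e^{-\beta[f(u)-\min f]}.\tag{20}$$

To prove this, complete the square in $x_i$. Then $u=b_i+\gamma$, where neither $\gamma$ nor the remaining energy depends on $x_i$ or $b_i$. Let $W(d\gamma)$ be the distribution of $\gamma$ under the normalized Boltzmann weight of that remaining energy. Averaging over $b_i$ gives

$$p(u)=e^{-\beta f(u)}\int\frac{W(d\gamma)}{\int W(d\gamma')\,e^{-\beta f(u-\gamma+\gamma')}}.$$

The denominator is at most $e^{-\beta\min f}$, and averaging over the other misfits preserves the bound. With $E_f=f(1/2)-\min f$, the Boltzmann law postulated in [5] is thus a rigorous lower bound on the soft mode density.

That law need not describe the low temperature limit. In the variables $\theta=x\bmod1$ and $\tau=K(x-b)$, the derivation of eq. (7) goes through unchanged, with

$$\Xi_K(\theta,\tau)=\int dz\,\exp\Big(-\beta\Big[\sum_j\big(V(\theta_j+z_j)-V(\theta_j)\big)+z\cdot\tau+\tfrac12z\cdot Kz\Big]\Big)$$

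and $\int d\theta\,d\tau/\Xi_K=\det K$. Take any $0<a<\kappa$. Apply eq. (14) to the single site $i$ with $\eta=1-a/\kappa$, and integrate over the other sites. The result is

$$\rho(\theta_i,\tau_i)\ge\frac{a(\kappa-a)}{\kappa\lambda}\,\rho_a(\theta_i,\tau_i),\tag{21}$$

where $\rho_a$ is the distribution of one isolated core with the spring constant $a$. The prefactor does not depend on the temperature.

For an isolated core with $0<b<1/2$, the ground state lies in $[0,b]$ and satisfies $b=x+V'(x)/a$. It therefore has $x>1/4$, and so $V''<0$, whenever $b>1/4+\pi E_c/a$. Negative $b$ behave in the same way. If $\kappa>4\pi E_c$, one can choose $a$ between $4\pi E_c$ and $\kappa$. The fraction $\nu$ of unstable cores, those with $V''<0$, then obeys

$$\liminf_{T\to0}\nu\ge\frac{a(\kappa-a)}{\kappa\lambda}\left(\frac12-\frac{2\pi E_c}a\right)>0.\tag{22}$$

This includes perfect compensation, $K(0)=k$, provided that $\kappa>2K(0)/\pi$.

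These cores carry Kauzmann's full excess entropy, structural plus vibrational. At fixed $b$, the Gibbs distribution has the Fisher matrix $\beta(K+{\rm diag}\langle V''\rangle)$. The harmonic crystal has the entropy $\frac12\ln\det[2\pi eT(K+k)^{-1}]$. Equation (8) and $-\ln\det(1-M)\ge{\rm tr}\,M$ then bound the excess entropy per core:

$$s_{exc}\ge\frac{k}{2(k+\lambda)}\,\frac1N\sum_i\overline{1-\cos2\pi x_i}\ \ge\ \frac{k\,\nu}{2(k+\lambda)}.\tag{23}$$

By eq. (21), each average in the middle is at least a fixed multiple of its value for an isolated core. That value is positive and continuous in $T$, and it tends to one at high temperature. It also has a positive limit at $T=0$, since the ground state has $x\ne0$ for $b\ne0$. *For any $E_c>0$ and any coupling, $s_{exc}$ therefore exceeds a positive constant at all temperatures.*

One consequence can be compared with selenium. For sharp wells, the energy needed to hold a core midway between two wells is $E_c=K(0)/8$. Hadamard's inequality $K(0)\ge(\det K)^{1/N}$ gives

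$$E_c\ge\frac{\pi e}4\,T_K\approx2.13\,T_K.\tag{24}$$

The value $E_c\approx2.9\,T_g$ fitted in [5] satisfies this. The comparison is only a consistency check, since that fit uses cosine cores. Note that $E_c$ is set by the arithmetic mean of the elastic spectrum and $T_K$ by its geometric mean. In this model, the creation energy of a local instability does not determine the Kauzmann temperature.

Several questions remain open. The strain has been taken as scalar. The persistence of excitations at $T=0$ rests on the quenched misfits, which are an assumption about the frustration of a real liquid. The linear law is proved only for sharp wells, and its constant $c$ may be very small at strong coupling. The bounds say nothing about the viscosity. Nor do they exclude a transition between collective states at nonzero entropy, of the kind examined in [4].

To summarize, elastically coupled cores with sharp wells lose their entropy according to Kauzmann's law, with a $T_K$ fixed by the determinant of the elastic kernel. The crisis is avoided at every coupling strength. The entropy ends in a tail linear in $T$, sustained by two-level systems which survive even the $1/r^3$ interaction. For cosine cores, the Boltzmann concentration of soft modes is a lower bound, and the excess entropy over the harmonic crystal never approaches zero.

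---

[1] W. Kauzmann, Chem. Rev. **43**, 219 (1948).

[2] F. H. Stillinger, J. Chem. Phys. **88**, 7818 (1988).

[3] X.-Y. Gao, C.-Y. Ong, C.-S. Lee, C.-T. Yip, H.-Y. Deng and C.-H. Lam, arXiv:2211.13511.

[4] G. Jung, M. Ozawa, G. Biroli and L. Berthier, arXiv:2507.03590.

[5] U. Buchenau, *A note on Kauzmann's paradox*, arXiv:2101.10980.

[6] L. Yan, G. Düring and M. Wyart, Proc. Natl. Acad. Sci. USA **110**, 6307 (2013).

[7] P. W. Anderson, B. I. Halperin and C. M. Varma, Phil. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

[8] S. D. Baranovskii, B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980); see also the discussion in arXiv:cond-mat/0503197.

[9] J. Toner and D. P. DiVincenzo, Phys. Rev. B **41**, 632 (1990).

[10] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[11] A. J. Stam, Information and Control **2**, 101 (1959).

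[12] L. Babai, Combinatorica **6**, 1 (1986); P. Klein, Proc. 11th ACM-SIAM Symposium on Discrete Algorithms, 937 (2000).

[13] R. Zamir and M. Feder, IEEE Trans. Inf. Theory **42**, 1152 (1996).

[14] A. L. Burin and Yu. Kagan, JETP **79**, 347 (1994); reviewed in arXiv:cond-mat/0407377.
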